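\documentclass[11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theoreme}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Var{\mathrm{Var}}
\def\ord{\mathrm{ord}_t}
\def\ac{\overline{\mathrm{ac}}}
\def\Spec{\mathrm{Spec}}
\def\Sing{\mathrm{Sing}}
\def\sr{\mathrm{sr}}
\def\lt{\mathrm{lt}}
\def\L{\mathbb{L}}

\title[Equivariant motivic integration without completion]{Equivariant motivic integration without completion and the L\^e--Nguyen rationality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, with a necessary correction, the conjecture of L\^e and Nguyen that generalized motivic zeta functions are rational over the uncompleted monodromic Grothendieck ring. We also show that, for every finite non-abelian group, equivariantly birational Calabi--Yau manifolds can have different classes in the uncompleted equivariant Grothendieck ring.
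\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero, and let $\mathscr M_k$ be the Grothendieck ring of $k$-varieties with the class $\L$ of the affine line inverted. Most motivic integrals are infinite sums. To evaluate them one completes $\mathscr M_k$, or at least inverts the elements $1-\L^i$. L\^e and Nguyen \cite{LN}, building on Denef and Loeser \cite{DL1}, integrate over stable sets of arcs with a finite group action, where neither operation is needed. With this tool they prove the integral identity of Kontsevich and Soibelman in the monodromic ring $\mathscr M_k^{\hat\mu}$ itself.

We ask whether two basic results of the subject survive in this uncompleted equivariant setting. The first is the rationality of Poincar\'e series. The second is Kontsevich's theorem on birational Calabi--Yau manifolds.

\subsection{}
Let $X$ be a $k$-variety of pure dimension. Take a semi-algebraic condition on arcs in $X$, with coefficients in $k[t]$ and a parameter $\alpha$ in $\mathbb N^r$. Substituting $t^n$ for $t$ in the coefficients gives a set of arcs $A_\alpha[n]$. We call the family \emph{admissible} if each $A_\alpha[n]$ is weakly stable, is invariant under $\mu_n$, and contains no arc of $X_{\Sing}$. Each member then has a measure $\tilde\mu(A_\alpha[n])$ in $\mathscr M_k^{\hat\mu}$, and we put
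$$Z_A(T):=\sum_{n\geq 1,\ \alpha\in\mathbb N^r}\tilde\mu(A_\alpha[n])\,T_0^nT_1^{\alpha_1}\cdots T_r^{\alpha_r}.$$
Conjecture 4.4 of \cite{LN} predicts that this series is rational. Write
$$\mathscr R:=\mathbb Z[\L^{\pm1},T_0,\dots,T_r]\big[(1-\L^aT^b)^{-1} : a\in\mathbb Z,\ b\in\mathbb N^{r+1}\setminus\{0\}\big].$$
Let $\mathscr M_k^{\hat\mu}[[T]]_{\sr}$ be the $\mathscr M_k^{\hat\mu}$-algebra generated by the series $\L^aT^b/(1-\L^aT^b)$, with $a$ and $b$ as above.

\begin{theoreme}[Theorem \ref{main}]\label{Thm1}
For every admissible family, there are $c_1,\dots,c_q$ in $\mathscr M_k^{\hat\mu}$ and $R_1,\dots,R_q$ in $\mathscr R$ such that $Z_A(T)=\sum_j c_jR_j$. If the family is homogeneous (Section \ref{semialg}), then $Z_A(T)$ lies in $\mathscr M_k^{\hat\mu}[[T]]_{\sr}$.
\end{theoreme}

In \cite{LN} the conjecture is stated with the ring $\mathscr M_k^{\hat\mu}[[T]]_{\sr}$ for all families. For inhomogeneous families one must allow polynomial numerators, as Remark \ref{numerators} shows. With this correction, Theorem \ref{Thm1} proves the conjecture. It also gives a monodromic form of the theorem of Denef and Loeser on truncated arcs.

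\begin{coro}[Proposition \ref{images}]
Let $F$ be a finite system of polynomials in $k[x_1,\dots,x_m,t]$. Let $V_{n,l}$ be the set of $l$-jets of power series solutions of $F(x,t^n)=0$, with its natural $\mu_n$-action. Then $\sum_{n\geq1,\,l\geq0}[V_{n,l}]T_0^nT_1^l$ is an $\mathscr M_k^{\hat\mu}$-linear combination of elements of $\mathscr R$.
\end{coro}

\subsection{}
Several related results are known. Theorem 4.5 of \cite{LN} treats the families given by $f\equiv t^n \bmod t^{n+1}$ together with conditions on orders of functions defined over $k$. Cluckers and Loeser \cite[Section 14.5]{CL} treat ramified families without the $\hat\mu$-action, after inverting the $1-\L^i$. Series attached to formal schemes are studied by Nicaise and Sebag \cite{NS}, and equivariantly by Hartmann \cite{Ha} and by L\^e and Nguyen \cite{LN2}. For sets definable in algebraically closed valued fields, similar formulas follow from \cite{HK}, \cite{HL} and \cite{FY}, under boundedness hypotheses or after localization.

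We take from \cite{CL} the device of replacing $t^n$ by a new variable, and from \cite{DL2} and \cite{GLM} the computation on a resolution. Two further steps are needed. First, an admissible set may contain arcs on which the defining functions vanish identically, so the usual resolution formula is an infinite sum. We make it finite by truncating the condition uniformly (Proposition \ref{truncation}). Second, infinitely many different $\mu_n$-actions occur. We show that they give finitely many classes, distributed over Presburger sets (Lemmas \ref{torus} and \ref{divisible}).

\subsection{}
By Kontsevich's theorem, birational Calabi--Yau manifolds have the same class in the completion of $\mathscr M_{\mathbb C}$. In the equivariant setting the completion cannot be dropped. Here a \emph{Calabi--Yau manifold} is a connected smooth projective complex variety $Y$ with trivial canonical bundle and with $H^i(Y,\mathcal O_Y)=0$ for $0<i<\dim Y$.

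\begin{theoreme}[Theorem \ref{CY}]\label{Thm2}
For every finite non-abelian group $G$, there are $G$-equivariantly birational Calabi--Yau manifolds $Y$ and $Y'$ such that, in $\mathscr M_{\mathbb C}^G$,
$$[Y]\neq[Y']\qquad\text{and}\qquad(\L-1)\big([Y]-[Y']\big)=0.$$
\end{theoreme}

The two classes are distinguished by fixed points. It is classical that the existence of a fixed point is a birational invariant for abelian groups but not for all groups \cite{RY}. Theorem \ref{Thm2} concerns the ring of \cite{LN}. If one also imposes a projective bundle relation, as Bittner does \cite{Bi}, then our two classes become equal.

\subsection{}
These results fall short of the central open problems in this area. Theorem \ref{Thm1} does not determine which candidate poles actually occur, so it does not prove the monodromy conjecture (see \cite{Ve}). Theorem \ref{Thm2} does not decide whether Kontsevich's theorem holds in $\mathscr M_{\mathbb C}$, that is, when $G$ is trivial.

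\section{Some results on equivariant classes}

\subsection{Equivariant Grothendieck rings}
A variety is a reduced separated $k$-scheme of finite type. Let $G$ be a finite group scheme over $k$. Following \cite{LN}, the ring $K_0^G(\Var_k)$ is generated by the varieties with a $G$-action in which every orbit lies in an affine open subset. The relations are the scissor relations, together with
\begin{equation}\label{lift}
[X\times\mathbb A^n_k,\sigma]=[X\times\mathbb A^n_k,\sigma']
\end{equation}
for any two actions $\sigma,\sigma'$ lifting the same action on $X$. These actions need not be linear on the fibers. Put $\mathscr M_k^G:=K_0^G(\Var_k)[\L^{-1}]$, $\hat\mu:=\varprojlim\mu_n$ and $\mathscr M_k^{\hat\mu}:=\varinjlim\mathscr M_k^{\mu_n}$. Invariant constructible sets have classes in these rings.

\begin{theorem}[L\^e--Nguyen \cite{LN}, Theorem 2.3]\label{affine}
If $X\to Y$ is a $G$-equivariant morphism whose fiber over every point $y$ is isomorphic to $\mathbb A^n_{k(y)}$, then $[X]=[Y]\L^n$ in $K_0^G(\Var_k)$.
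\end{theorem}

\subsection{Actions through a diagonalizable group}

\begin{lemma}\label{torus}
Let a split torus $\mathbb T$ act on a smooth quasi-projective variety $P$. Let $D\subseteq\mathbb T$ be a closed subgroup with identity component $D^0$, and let $S\subseteq P$ be a $D$-invariant constructible set. For a homomorphism $\rho\colon\hat\mu\to D$, the class $[S,\rho]$ in $\mathscr M_k^{\hat\mu}$ depends only on the composite $\hat\mu\to D/D^0$.
\end{lemma}

\begin{proof}
By Sumihiro's theorem \cite{Su}, $P$ is covered by $\mathbb T$-invariant affine open subsets. By additivity we may therefore assume that $S=\Spec R$, where $R\neq0$ is reduced and graded by the character group of $D$. By noetherian induction, it is enough to treat $\Spec R[1/g]$ for one nonzero homogeneous element $g$.

Choose finitely many homogeneous generators of $R$. Take a maximal subset of them with nonzero product, and let $g$ be this product. In $R[1/g]$ every generator is a unit or zero. So we may assume that $R$ is generated by homogeneous units and their inverses.

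The degrees of these units generate a group $\Gamma=\Gamma_{\mathrm{tors}}\oplus\mathbb Z^p$. Choose homogeneous units $y_1,\dots,y_p$ whose degrees form a basis of $\mathbb Z^p$. Then
$$R=R'[y_1^{\pm1},\dots,y_p^{\pm1}],\qquad R':=\bigoplus_{\gamma\in\Gamma_{\mathrm{tors}}}R_\gamma.$$
The group $D$ acts on each $y_i$ by a character, so $[S,\rho]=[\Spec R',\rho](\L-1)^p$. Since $D^0$ acts trivially on $R'$, the lemma follows.
\end{proof}

\subsection{Fixed points}
The next lemma uses a standard combination of Smith theory and the Lefschetz formula, as in \cite{Ol}.

\begin{lemma}\label{fixed}
Let $G$ be a finite group. Let $H\subseteq G$ be a subgroup having a normal $p$-subgroup $H_p$ with $H/H_p$ cyclic. Then $[X]\mapsto\chi(X^H)$ defines a ring homomorphism $\chi_H\colon\mathscr M_{\mathbb C}^G\to\mathbb Z$ with $\chi_H(\L)=1$.
\end{lemma}

\begin{proof}
The assignment is additive and multiplicative, so only \eqref{lift} has to be checked. Each fiber of $(X\times\mathbb A^n)^H\to X^H$ is the fixed locus of an algebraic action of $H$ on $\mathbb A^n$. It suffices to show that such a locus has Euler characteristic $1$.

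By Smith theory, $(\mathbb A^n)^{H_p}$ has the $\mathbb F_p$-homology of a point. Its integral homology is finitely generated, so it also has the rational homology of a point. A generator of $H/H_p$ therefore acts on it with Lefschetz number $1$. For an automorphism of finite order, the Lefschetz number equals the Euler characteristic of the fixed locus.
\end{proof}

\subsection{Presburger sets}
By \cite{GS} and \cite{ES}, every Presburger subset of $\mathbb N^s$ is a finite disjoint union of sets
\begin{equation}\label{simple}
\Sigma=w_0+\mathbb Nw_1+\dots+\mathbb Nw_p,
\end{equation}
where all $w_i$ lie in $\mathbb N^s$ and $w_1,\dots,w_p$ are linearly independent. We call such sets \emph{simple}.

\begin{lemma}\label{divisible}
Let $\Sigma$ be simple, and let $n$ and $\lambda$ be integral linear forms on $\mathbb Z^s$. Suppose that $n(w)$ is positive and divides $\lambda(w)$ for all $w$ in $\Sigma$. Then at least one of the functions $n$ and $\lambda/n$ is constant on $\Sigma$. In particular, for every $e\geq1$, the function $\lambda/n\bmod e$ on $\Sigma$ has Presburger fibers.
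\end{lemma}

\begin{proof}
If $n$ is not constant, we may assume that $n(w_1)\neq0$. Put $c:=\lambda(w_1)/n(w_1)$, and let $w$ be in $\Sigma$. The integers $\lambda(w+jw_1)/n(w+jw_1)$ tend to $c$ as $j\to\infty$, so they equal $c$ for large $j$. This gives $\lambda(w)=c\,n(w)$, and proves the first assertion. If $n$ is constant, the fibers of $\lambda/n\bmod e$ are given by congruences on $\lambda$ modulo $ne$.
\end{proof}

\section{Arc spaces and ramified families}

\subsection{Semi-algebraic conditions}\label{semialg}
Throughout, $K$ denotes an algebraically closed extension of $k$. For $z$ in $K(\!(t)\!)$, let $\ord z$ be its order and $\ac\,z$ its leading coefficient, with $\ord0=\infty$ and $\ac\,0=0$. As in \cite{DL1}, a \emph{semi-algebraic condition} $\theta(z;\alpha)$ on $K(\!(t)\!)^m\times\mathbb Z^r$ is a boolean combination of conditions
\begin{equation}\label{atoms}
\begin{gathered}
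\ord f(z)\geq\ord g(z)+\ell(\alpha),\qquad \ord f(z)\equiv\ell(\alpha)\bmod e,\\
\Phi\big(\ac\,g_1(z),\dots,\ac\,g_p(z)\big)=0.
\end{gathered}
\end{equation}
Here $f,g,g_i,\Phi$ are polynomials over $k$, and $\ell$ is an integral polynomial of degree at most $1$. By convention $\infty$ satisfies every congruence. We call $\theta$ \emph{homogeneous} if it involves no congruence and no $\ell$ has a constant term. Strict inequalities are allowed, since they are negations.

Let $X$ be a variety of pure dimension $d$, with arc space $\mathscr L(X)$ and truncation maps $\pi_l\colon\mathscr L(X)\to\mathscr L_l(X)$. A \emph{ramified family} consists of subsets $A_\alpha[n]$ of $\mathscr L(X)$, for $n\geq1$ and $\alpha$ in $\mathbb N^r$, of the following kind. For each member $U\subseteq\mathbb A^m_k$ of some finite affine open covering of $X$, there is a semi-algebraic condition $\theta(x,\tau;\alpha)$ in $m+1$ series variables such that
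\begin{equation}\label{family}
A_\alpha[n]\cap\mathscr L(U)=\{x\in\mathscr L(U)\mid\theta(x,t^n;\alpha)\}.
\end{equation}
The family is \emph{homogeneous} if these conditions can be chosen homogeneous. For example, the homogeneous condition $\ord(f(x)-\tau)>\ord\tau$ defines the contact loci of $f$.

We use two classical theorems.

\begin{theorem}[Pas \cite{Pa}; see \cite{DL1}, Theorem 2.1]\label{Pas}
If $\theta$ is a semi-algebraic condition, then $(\exists z_1\in K(\!(t)\!))\,\theta$ is equivalent to a semi-algebraic condition that does not depend on $K$.
\end{theorem}

\begin{theorem}[Greenberg \cite{Gr}]\label{Greenberg}
For every finite system $F$ of polynomials in $k[z_1,\dots,z_m]$, there is an integer $g\geq2$ with the following property. If $l\geq1$ and $z\in K[[t]]^m$ satisfy $F(z)\equiv0\bmod t^{gl}$, then there is $z'$ in $K[[t]]^m$ with $F(z')=0$ and $z'\equiv z\bmod t^l$.
\end{theorem}

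By Theorem \ref{Pas}, an integer $g$ that works for one $K$ works for all of them.

\subsection{The equivariant measure}
A semi-algebraic set $A\subseteq\mathscr L(X)$ is \emph{weakly stable} if it is a union of fibers of some $\pi_l$. Suppose that a finite group scheme $G$ has good actions on the jet schemes of $X$, compatible with truncation. Let $A$ be weakly stable, invariant, and disjoint from $\mathscr L(X_{\Sing})$. Then
$$\tilde\mu(A):=[\pi_M(A)]\,\L^{-(M+1)d}\in\mathscr M_k^G$$
does not depend on $M$ for $M$ large \cite[Section 3.2]{LN}. Unless otherwise stated, $\mu_n$ acts by $(\zeta\cdot x)(t)=x(\zeta t)$.

A ramified family is \emph{admissible} if every $A_\alpha[n]$ has the three properties above for $G=\mu_n$. They ensure that the terms of $Z_A(T)$ are defined, and they are part of the setting of \cite[Conjecture 4.4]{LN}.

\begin{theorem}[L\^e--Nguyen \cite{LN}, Theorem 3.1]\label{change}
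Let $X$, $G$ and $A$ be as above. Let $h\colon Y\to X$ be proper and birational, with $Y$ smooth, and let $h$ be an isomorphism outside a closed subset $Z$ of $X$. Suppose that $G$ has compatible good actions on the jet schemes of $Y$, for which the maps induced by $h$ are equivariant. Let $\mathcal J$ be the ideal such that $\mathcal J\,\Omega_Y^d$ is the image of $h^*\Omega_X^d$. If $A\cap\mathscr L(Z)=\emptyset$, then $\ord\mathcal J$ is bounded on $h^{-1}(A)$, and
$$\tilde\mu(A)=\sum_{e\geq0}\tilde\mu\big(h^{-1}(A)\cap\{\ord\mathcal J=e\}\big)\L^{-e}\quad\text{in }\mathscr M_k^G.$$
\end{theorem}

The boundedness assertion comes from \cite[Lemma 2.4]{DL1}.

\subsection{Replacing $t^n$ by a variable}\label{setup}
For the rest of this section, $X$ is closed in $\mathbb A^m_k$, and $A_\alpha[n]$ is an admissible family given by a single condition $\theta$. Put
$$B_{n,\alpha}:=\{(x,\tau)\in\mathscr L(X\times\mathbb A^1_k)\mid\ord\tau=n,\ \ac\,\tau=1,\ \theta(x,\tau;\alpha)\}.$$
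The condition defining $B_{n,\alpha}$ is semi-algebraic with parameters $(n,\alpha)$. We denote it by $\Theta$. It is homogeneous if $\theta$ is.

\begin{lemma}\label{variable}
The set $B_{n,\alpha}$ is weakly stable, $\mu_n$-invariant, and disjoint from $\mathscr L(X_{\Sing}\times\mathbb A^1_k)$. Moreover,
$$\tilde\mu(B_{n,\alpha})=\L^{-n-1}\,\tilde\mu(A_\alpha[n]).$$
\end{lemma}

\begin{proof}
A series $\tau$ of order $n$ with leading coefficient $1$ equals $\phi^n$ for a unique $\phi$ in $t+t^2K[[t]]$. Substitution of $\phi$ is a $K$-automorphism of $K(\!(t)\!)$ that preserves $\ord$ and $\ac$. Hence
$$(x,\tau)\in B_{n,\alpha}\iff x\circ\phi^{-1}\in A_\alpha[n],$$
where $\phi^{-1}$ is the inverse for composition. In particular $x$ is not an arc of $X_{\Sing}$. An element $\zeta$ of $\mu_n$ replaces $\phi$ by $\zeta^{-1}\phi(\zeta t)$, and so it replaces $x\circ\phi^{-1}$ by $(x\circ\phi^{-1})(\zeta t)$. Thus $B_{n,\alpha}$ is invariant.

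The $M$-jet $\bar\tau$ of $\tau$ determines the truncation $\phi_M$ of $\phi$ to degree $M-n+1$. For $M$ large, weak stability of $A_\alpha[n]$ allows us to replace $\phi$ by $\phi_M$ in the equivalence above. So $B_{n,\alpha}$ is weakly stable. The jets $\bar\tau$ form an affine space $\mathbb A_k^{M-n}$. The map
$$(\bar x,\bar\tau)\longmapsto(\bar x\circ\phi_M^{-1},\bar\tau)$$
is a $\mu_n$-equivariant automorphism of $\mathscr L_M(X)\times\mathbb A_k^{M-n}$, and it takes $\pi_M(B_{n,\alpha})$ onto $\pi_M(A_\alpha[n])\times\mathbb A_k^{M-n}$. The formula follows.
\end{proof}

\subsection{Uniform truncation}
Let $f_1=\tau,f_2,\dots,f_s$ be the polynomials in $(x,\tau)$ whose orders or leading coefficients occur in $\Theta$. Write $|\alpha|=\alpha_1+\dots+\alpha_r$. For an integer $N$ and an arc $\gamma$ of $X\times\mathbb A^1_k$, put
$$o_j(\gamma):=\min\{\ord f_j(\gamma),N\},\qquad
a_j(\gamma):=\begin{cases}\ac\,f_j(\gamma)&\text{if }o_j(\gamma)<N,\\0&\text{otherwise.}\end{cases}$$

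\begin{proposition}\label{truncation}
There are an integer $c\geq2$ and a condition $\Theta^\flat$ with the following properties.
\begin{enumerate}
\item $\Theta^\flat$ is a boolean combination of Presburger conditions on $(o_1,\dots,o_s,n,\alpha)$ and of polynomial equations over $k$ in $(a_1,\dots,a_s)$.
\item For every $(n,\alpha)$, with $N:=c(n+|\alpha|)$, an arc $\gamma$ lies in $B_{n,\alpha}$ if and only if $\Theta^\flat$ holds for $(o(\gamma),a(\gamma),n,\alpha)$.
\item If $\theta$ is homogeneous, the Presburger conditions in $\Theta^\flat$ are homogeneous linear inequalities.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the triples $(n,\alpha,l)$ such that $B_{n,\alpha}$ is a union of congruence classes of arcs modulo $t^l$. By Theorem \ref{Pas} they form a Presburger set. By Lemma \ref{variable} such an $l$ exists for every $(n,\alpha)$. The least one is a Presburger function of $(n,\alpha)$, hence piecewise affine. As $n\geq1$, there is an integer $c_0\geq1$ such that $l_0:=c_0(n+|\alpha|)$ works for every $(n,\alpha)$.

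For $J\subseteq\{1,\dots,s\}$, consider the system formed by the equations of $X$ and the $f_j$ with $j$ in $J$. Choose $g$ as in Theorem \ref{Greenberg} for all these systems at once. Put $l_i:=g^il_0$ and $c:=g^{s+1}c_0$, so that $N=l_{s+1}$.

Let $\gamma$ be an arc. At least one of the $s+1$ intervals $[l_i,l_{i+1})$, $0\leq i\leq s$, contains none of the $s$ numbers $o_j(\gamma)$. Take the least such $i$, and put $J:=\{j\mid o_j(\gamma)\geq l_{i+1}\}$. By Theorem \ref{Greenberg}, there is an arc $\gamma'\equiv\gamma\bmod t^{l_i}$ of $X\times\mathbb A^1_k$ with $f_j(\gamma')=0$ for all $j$ in $J$. For $j\notin J$ we have $o_j(\gamma)<l_i$, so $f_j(\gamma')$ has order $o_j(\gamma)$ and leading coefficient $a_j(\gamma)$. Since $l_i\geq l_0$, the arc $\gamma$ lies in $B_{n,\alpha}$ if and only if $\gamma'$ does.

Thus $\gamma$ lies in $B_{n,\alpha}$ if and only if $\Theta$ holds after the following substitution: replace $(\ord f_j,\ac\,f_j)$ by $(\infty,0)$ for $j$ in $J$, and by $(o_j,a_j)$ for $j\notin J$. There are finitely many pairs $(i,J)$, and each is selected by homogeneous linear inequalities in $(o,n,\alpha)$. Let $\Theta^\flat$ be the disjunction of these cases.
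\end{proof}

\section{Proof of the rationality conjecture}

\subsection{A finite formula for the measure}\label{finite}
We keep the notation of Section \ref{setup} and Proposition \ref{truncation}. In particular $N=c(n+|\alpha|)$. Let $X^+:=X\times\mathbb A^1_k\times\mathbb A^1_k$, with last coordinates $\tau$ and $u$. Let $\mathbb G_m$ act on $X^+$ by scaling $u$, and denote this action by $\star$. Put
$$C_{n,\alpha}:=B_{n,\alpha}\times\{u\mid\ord u=N,\ \ac\,u=1\}\subseteq\mathscr L(X^+).$$
As $n$ need not divide $N$, we let $\mu_n$ act on the arcs and jets of $X^+$ by the twisted rule
\begin{equation}\label{twist}
(\zeta\cdot\delta)(t):=\zeta^{-N}\star\delta(\zeta t).
\end{equation}
This action preserves $C_{n,\alpha}$. For $M$ large, $\pi_M(C_{n,\alpha})=\pi_M(B_{n,\alpha})\times\mathbb A_k^{M-N}$. So Lemma \ref{variable} gives
\begin{equation}\label{AC}
\tilde\mu(A_\alpha[n])=\L^{n+N+2}\,\tilde\mu(C_{n,\alpha}).
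\end{equation}

The ideals $(u)$ and $(f_j,u)$ are $\mathbb G_m$-invariant, and they are trivial where $u\neq0$. By functorial resolution and principalization \cite{Ko}, there is a projective $\mathbb G_m$-equivariant morphism $h\colon Y\to X^+$ with the following properties. The variety $Y$ is smooth, and $h$ is an isomorphism outside
$$Z:=(X_{\Sing}\times\mathbb A^2_k)\cup\{u=0\}.$$
Moreover, with $\mathcal J$ as in Theorem \ref{change},
$$u\mathcal O_Y=\mathcal O_Y\Big(-\sum_im_{0i}E_i\Big),\quad (f_j,u)\mathcal O_Y=\mathcal O_Y\Big(-\sum_im_{ji}E_i\Big),\quad \mathcal J=\mathcal O_Y\Big(-\sum_i(\nu_i-1)E_i\Big),$$
where $\bigcup_iE_i$ is a simple normal crossings divisor. We keep only the components with $m_{0i}>0$ or $\nu_i>1$; the others occur in none of these divisors. All the $E_i$ lie over $Z$. The morphism $h$ does not depend on $(n,\alpha)$, and $C_{n,\alpha}$ does not meet $\mathscr L(Z)$. We let $\mu_n$ act on the arcs of $Y$ by the rule \eqref{twist}. Then Theorem \ref{change} applies to $C_{n,\alpha}$.

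For a nonempty set $I$ of indices, put $E_I^\circ:=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$. Let $P_I$ be the fiber product over $E_I^\circ$ of the normal bundles of the $E_i$, $i\in I$, with their zero sections removed. The torus $\mathbb T_I:=\mathbb G_m^I\times\mathbb G_m$ acts on $P_I$. The first factor scales the fibers, and the second acts through $\star$.

For $v$ in $\mathbb N_{>0}^I$, let $\mathscr L_{I,v}$ be the set of arcs of $Y$ with origin in $E_I^\circ$ and with order $v_i$ along $E_i$ for $i\in I$. The leading coefficients of local equations of the $E_i$ define a surjection
$$\lt\colon\mathscr L_{I,v}\to P_I.$$
It is equivariant with respect to the homomorphism
\begin{equation}\label{rho}
\rho_w\colon\hat\mu\to\mu_n\to\mathbb T_I,\qquad\zeta\mapsto\big((\zeta^{v_i})_{i\in I},\zeta^{-N}\big),\qquad w:=(v,n,\alpha).
\end{equation}
For $M\geq\max_iv_i$, \'etale coordinates on $Y$ show that the fibers of $\pi_M(\mathscr L_{I,v})\to P_I$ are affine spaces of dimension $M(d+2)-\sum_iv_i$. By Theorem \ref{affine}, every $\rho_w$-invariant constructible subset $S$ of $P_I$ therefore satisfies
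\begin{equation}\label{cell}
\tilde\mu(\lt^{-1}(S))=[S,\rho_w]\,\L^{-d-2-\sum_iv_i}.
\end{equation}

Put $m_j(v):=\sum_{i\in I}m_{ji}v_i$. The function $f_j\circ h$ is a section of $\mathcal O_Y(-\sum_im_{ji}E_i)$. It therefore induces a regular function $\bar f_j$ on $P_I$, independent of $v$, such that $\bar f_j(\lt\,\delta)$ is the coefficient of $t^{m_j(v)}$ in $f_j(h(\delta))$. In the same way $u$ induces a function $\bar u$. On $\mathscr L_{I,v}$, the conditions on $u$ in the definition of $C_{n,\alpha}$ read $m_0(v)=N$ and $\bar u=1$. When they hold, we have $o_j=m_j(v)$. Furthermore $a_j=\bar f_j$ if $m_j(v)<N$, and $a_j=0$ otherwise.

By Proposition \ref{truncation} it follows that
$$h^{-1}(C_{n,\alpha})\cap\mathscr L_{I,v}=\lt^{-1}(S_{I,w}),$$
where the constructible set $S_{I,w}\subseteq P_I$ depends only on the truth values of finitely many Presburger conditions on $w$. So only finitely many sets $S$ occur, and each
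$$\Pi_{I,S}:=\{w\in\mathbb N_{>0}^I\times\mathbb N_{>0}\times\mathbb N^r\mid S_{I,w}=S\}$$
is a Presburger set. From now on we consider only nonempty $S$. For fixed $(n,\alpha)$, the orders of $u$ and $\mathcal J$ are bounded on $h^{-1}(C_{n,\alpha})$, and hence so are the $v_i$. Thus the projection $b\colon\Pi_{I,S}\to\mathbb N^{r+1}$, $w\mapsto(n,\alpha)$, has finite fibers.

Combining \eqref{AC}, \eqref{cell} and Theorem \ref{change}, we obtain
\begin{equation}\label{formula}
Z_A(T)=\L^{-d}\sum_{I,S}\ \sum_{w\in\Pi_{I,S}}[S,\rho_w]\,\L^{a(w)}T^{b(w)},\qquad a(w):=n+N-\sum_{i\in I}\nu_iv_i.
\end{equation}
Here $a$ and $b$ are linear in $w$, and each coefficient is a finite sum in $\mathscr M_k^{\hat\mu}$.

\subsection{Summation}

\begin{theorem}\label{main}
Let $A_\alpha[n]$ be an admissible ramified family on a $k$-variety $X$ of pure dimension. Then $Z_A(T)$ is an $\mathscr M_k^{\hat\mu}$-linear combination of finitely many elements of $\mathscr R$. If the family is homogeneous, then $Z_A(T)$ lies in $\mathscr M_k^{\hat\mu}[[T]]_{\sr}$.
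\end{theorem}

\begin{proof}
Finite intersections of affine open subsets of $X$ are affine, and the restriction of an admissible family to an open subset is admissible. By inclusion and exclusion we may therefore assume that we are in the situation of Section \ref{finite}. It remains to sum \eqref{formula} over $\Pi_{I,S}$ for a fixed pair $(I,S)$.

Let $D\subseteq\mathbb T_I$ be the stabilizer of $S$. It is a constructible subgroup, hence closed. Since $C_{n,\alpha}$ is invariant and $\lt$ is surjective and equivariant, $\rho_w$ takes values in $D$ for every $w$ in $\Pi_{I,S}$.

Choose characters $\lambda_1,\dots,\lambda_p$ of $\mathbb T_I$ that are trivial on $D^0$ and whose restrictions generate the character group of $D/D^0$. Let $e$ be the order of $D/D^0$. Write $\lambda_j(w):=\langle\lambda_j,(v,-N)\rangle$; this is an integral linear form in $w$. Identify the character group of $\hat\mu$ with $\mathbb Q/\mathbb Z$. By \eqref{rho}, the character $\lambda_j\circ\rho_w$ is the class of $\lambda_j(w)/n$. It is killed by $e$, so $n$ divides $e\lambda_j(w)$ on $\Pi_{I,S}$. The composite $\hat\mu\to D/D^0$ is determined by the residues of the integers $e\lambda_j(w)/n$ modulo $e$.

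By Lemma \ref{divisible}, $\Pi_{I,S}$ is a finite disjoint union of Presburger sets on which all these residues are constant. After a further subdivision we may assume that these sets are simple. Let $\Sigma=w_0+\mathbb Nw_1+\dots+\mathbb Nw_q$ be one of them. By Lemma \ref{torus}, the class $[S,\rho_w]$ takes a single value $c_\Sigma$ on $\Sigma$. Hence
\begin{equation}\label{geometric}
\sum_{w\in\Sigma}[S,\rho_w]\,\L^{a(w)}T^{b(w)}=c_\Sigma\,\frac{\L^{a(w_0)}T^{b(w_0)}}{\prod_{i=1}^q\big(1-\L^{a(w_i)}T^{b(w_i)}\big)}.
\end{equation}
We have $b(w_i)\neq0$ for $i\geq1$, because $b$ has finite fibers on $\Sigma$. This proves the first assertion.

Now suppose that the family is homogeneous. By Proposition \ref{truncation}(3), the set $\Pi_{I,S}$ is defined by a boolean combination of homogeneous linear inequalities. Take a regular fan subdividing the positive orthant, compatible with these inequalities. Then $\Pi_{I,S}$ is a disjoint union of sets
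$$\Sigma=\mathbb N_{>0}w_1+\dots+\mathbb N_{>0}w_q$$
with $w_1,\dots,w_q$ linearly independent. The form $n$ is positive on $\Sigma$, and $\Sigma$ is stable under doubling, so $n$ is not constant on $\Sigma$. By Lemma \ref{divisible}, each $e\lambda_j/n$ is then constant on $\Sigma$. So \eqref{geometric} holds for $\Sigma$, with $w_0=w_1+\dots+w_q$, and its right-hand side lies in $\mathscr M_k^{\hat\mu}[[T]]_{\sr}$.
\end{proof}

\begin{remark}\label{numerators}
The second assertion fails without homogeneity. Take $X=\mathbb A^1_k$, $r=1$, and the condition $\alpha=1$. Then $Z_A(T)=T_0T_1/(1-T_0)$. Now forget the action and take Euler characteristics. Every element of $\mathscr M_k^{\hat\mu}[[T]]_{\sr}$ becomes a rational function of degree at most $0$ in $T_1$, whereas $Z_A(T)$ has degree $1$.
\end{remark}

\subsection{Truncated solutions over ramified extensions}

\begin{proposition}\label{images}
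Let $F$ be a finite system of polynomials in $k[x_1,\dots,x_m,t]$, and put
$$V_{n,l}:=\pi_l\big(\{x\in\mathscr L(\mathbb A^m_k)\mid F(x,t^n)=0\}\big).$$
Then $\sum_{n\geq1,\,l\geq0}[V_{n,l}]T_0^nT_1^l$ is an $\mathscr M_k^{\hat\mu}$-linear combination of finitely many elements of $\mathscr R$.
\end{proposition}

\begin{proof}
Consider the following condition on $(x,\tau;l)$: there is $y$ in $K[[t]]^m$ with $F(y,\tau)=0$ and $y\equiv x\bmod t^{l+1}$. It is semi-algebraic by Theorem \ref{Pas}. It defines the ramified family $A_l[n]=\pi_l^{-1}(V_{n,l})$ on $\mathbb A^m_k$, which is admissible. Since $[V_{n,l}]=\L^{(l+1)m}\tilde\mu(A_l[n])$, the series equals $\L^mZ_A(T_0,\L^mT_1)$. The result follows from Theorem \ref{main}.
\end{proof}

\section{Birational Calabi--Yau manifolds with different classes}

\subsection{The construction}
In this section $k=\mathbb C$ and $G$ is a finite non-abelian group. Projective spaces parametrize lines. Let $V$ be the sum of two copies of the regular representation of $G$, and put $m:=\dim V=2|G|$. Let $W$ be the trivial representation of dimension $m$. Put $U:=\mathrm{Hom}(V,W)$ and $e:=m^2-m$.

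The $G$-invariant forms of degree $e$ on $U$ have no common zero in $\mathbb P(U)$. Indeed, given a point, choose a linear form that vanishes nowhere on its orbit. The product of the translates of this form is invariant of degree $|G|$, and $|G|$ divides $e$. Let $F$ be a general invariant form of degree $e$. We use the two standard small resolutions of the determinant hypersurface, and put
\begin{align*}
\overline Y&:=\{[\varphi]\in\mathbb P(U)\mid\det\varphi=0,\ F(\varphi)=0\},\\
Y&:=\{([\varphi],[v])\in\mathbb P(U)\times\mathbb P(V)\mid\varphi(v)=0,\ F(\varphi)=0\},\\
Y'&:=\{([\varphi],[\xi])\in\mathbb P(U)\times\mathbb P(W^*)\mid\xi\circ\varphi=0,\ F(\varphi)=0\}.
\end{align*}

\begin{lemma}\label{areCY}
The varieties $Y$ and $Y'$ are $G$-equivariantly birational Calabi--Yau manifolds.
\end{lemma}

\begin{proof}
The locus $Q:=\{\varphi(v)=0\}$ in $\mathbb P(U)\times\mathbb P(V)$ is a projective bundle over $\mathbb P(V)$. It is cut out transversally by $m$ equations of bidegree $(1,1)$, so $\omega_Q\cong\mathcal O(-e,0)|_Q$. Thus $Y$ is a general member of a base point free anticanonical linear system on $Q$. It is smooth by Bertini's theorem, and $\omega_Y$ is trivial by adjunction.

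We have $H^i(Q,\mathcal O_Q)=0$ for $i>0$, and $H^i(Q,\omega_Q)=0$ for $i<\dim Q$. The sequence $0\to\omega_Q\to\mathcal O_Q\to\mathcal O_Y\to0$ then shows that $Y$ is connected and that $H^i(Y,\mathcal O_Y)=0$ for $0<i<\dim Y$. The same argument applies to $Y'$.

The projections $Y\to\overline Y$ and $Y'\to\overline Y$ are equivariant. They are isomorphisms over the nonempty open set where $\varphi$ has rank $m-1$.
\end{proof}

\subsection{Comparison of the classes}

\begin{theorem}\label{CY}
In $\mathscr M_{\mathbb C}^G$ we have $(\L-1)([Y]-[Y'])=0$ and $[Y]\neq[Y']$.
\end{theorem}

\begin{proof}
Let $\overline Y_j\subseteq\overline Y$ be the locus where $\varphi$ has corank $j$. Over $\overline Y_j$, each of $Y$ and $Y'$ is the projectivization of a $G$-equivariant vector bundle $\mathcal K$ of rank $j$. The complement of the zero section in $\mathcal K$ is also the complement of the zero section in the tautological line bundle on $\mathbb P(\mathcal K)$. By Theorem \ref{affine},
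$$(\L-1)[\mathbb P(\mathcal K)]=(\L^j-1)[\overline Y_j].$$
Summing over $j$ gives the first assertion.

For the second, let $H$ be a minimal non-abelian subgroup of $G$. By Miller and Moreno \cite{MM}, $H$ has a normal Sylow subgroup with cyclic, possibly trivial, quotient. By Lemma \ref{fixed}, it suffices to prove that $\chi(Y^H)\neq\chi(Y'^H)$.

Let $H'\neq1$ be the commutator subgroup of $H$, and put $m':=\dim V^{H'}$. Then $m'<m$. The fixed locus $\mathbb P(U)^H$ is the disjoint union of the spaces $\mathbb P(U_\psi)$, where $U_\psi$ is the eigenspace of a character $\psi\colon H\to\mathbb C^*$. Every $\varphi$ in $U_\psi$ is $H'$-invariant. As $W$ is trivial, $\varphi$ factors through the $H'$-equivariant projection $V\to V^{H'}$, and in particular $\det\varphi=0$. Hence $\overline Y^H$ is the disjoint union of the hypersurfaces $\{F=0\}$ in the spaces $\mathbb P(U_\psi)$. These are smooth by Bertini's theorem.

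A smooth hypersurface of degree $e$ in $\mathbb P^{q-1}$ has Euler characteristic
$$q+\frac{(1-e)^q-1}{e},$$
which is positive when $q\geq2$ is even and $e\geq2$. The representation $U$ is a sum of $m$ copies of $V^*$, and $m$ is even, so every $U_\psi$ has even dimension. The eigenspace of the trivial character is nonzero. Therefore $\chi(\overline Y^H)>0$.

Now let $[\varphi]$ be a point of $\overline Y^H$, and let $\varrho$ be the rank of $\varphi$. The fiber of $Y^H$ over $[\varphi]$ is $\mathbb P(\ker\varphi)^H$. Its Euler characteristic is the sum of the dimensions of the $H$-eigenspaces in $\ker\varphi$, which is
$$\dim(\ker\varphi)^{H'}=m'-\varrho.$$
Since $H$ acts trivially on $W$, the fiber of $Y'^H$ over $[\varphi]$ is all of $\mathbb P((\mathrm{coker}\,\varphi)^*)$. Its Euler characteristic is $m-\varrho$. Integrating over $\overline Y^H$ with respect to the Euler characteristic, we find
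$$\chi(Y'^H)-\chi(Y^H)=(m-m')\,\chi(\overline Y^H)>0.$$
This proves that $[Y]\neq[Y']$.
\end{proof}

Since $\L-1$ is invertible in the completion of $\mathscr M_{\mathbb C}^G$ for the dimension filtration, $[Y]-[Y']$ is a nonzero element of the kernel of the completion map.

\end{document}
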